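\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

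\title{Rank Stability of Surface Groups and Hyperbolic Limit Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tuples of matrices that satisfy the relations of a group up to an error of small rank. For a closed orientable surface of genus at least two, we show that every tuple of size $n$ with an error of rank $r$ is a corner of a representation of size $n+r$, over any infinite field. This settles flexible stability of these groups in the rank metric, with the optimal linear rate. Over algebraically closed fields of characteristic zero, we prove the linear rate for every hyperbolic group with a cyclic hierarchy, and in particular for every hyperbolic limit group. We also show that the additional dimensions are necessary for this rate: without them, correcting a surface relation can require a perturbation whose rank is of order $\sqrt{rn}$.
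\end{abstract}

\tableofcontents

\section{Introduction}

Arzhantseva and P\u{a}unescu \cite{AP} introduced linear sofic groups, which are approximated by matrix groups with the normalized rank distance $\frac1n\rk(A-B)$. Each such notion of approximation comes with a stability problem: is an approximate representation close to a true one? Elek and Grabowski \cite{EG} solved this problem for commutation relations between unitary or self-adjoint matrices. Bauer, Blachar and Greenfeld \cite{BBG} developed a theory of rank stability for associative and Lie algebras, and proved that finite-dimensional associative algebras are stable.

Free groups are trivially stable, and closed surface groups are the standard test case beyond them. Lazarovich, Levit and Minsky \cite{LLM} proved that surface groups are stable in permutations in the flexible sense of Becker and Lubotzky \cite{BL}, which allows the underlying set to be enlarged slightly. Their argument treats an approximate action as a branched cover of the surface. A general tuple of matrices has no such description, and to our knowledge the corresponding problem in the rank metric has remained open for every genus $g\ge2$.

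Write $[A,B]=ABA^{-1}B^{-1}$. Our first result answers this problem in a strong form.

\begin{customthm}{A}[Theorem \ref{thm:surface}]
Let $K$ be an infinite field and $g\ge2$. If $A_i,B_i\in\GL_n(K)$ satisfy
\[
\rk\bigl([A_1,B_1]\cdots[A_g,B_g]-1\bigr)=r,
\]
then they are the upper left corners of matrices $\hat A_i,\hat B_i\in\GL_{n+r}(K)$ with
\[
[\hat A_1,\hat B_1]\cdots[\hat A_g,\hat B_g]=1 .
\]
\end{customthm}

The proof uses two handles of the surface. It is a block version of Sourour's method of writing commutators through triangular factorizations \cite{Sourour}.

Most of the paper concerns groups whose relations have no such simple form. The groups with a \emph{cyclic hierarchy} are those obtained from the trivial group by repeated amalgamated products and HNN extensions over trivial or infinite cyclic subgroups.

\begin{customthm}{B}[Theorem \ref{thm:hierarchy}]
Let $G$ be a hyperbolic group with a cyclic hierarchy, with a fixed finite presentation. Let $K$ be algebraically closed of characteristic zero. There is a constant $C$ with the following property. A tuple in $\GL_n(K)$ that satisfies the relations up to rank $r$ can be turned into a representation of $G$ by adding at most $Cr$ dimensions and changing each matrix by rank at most $Cr$.
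\end{customthm}

This applies to all hyperbolic limit groups, that is, finitely generated fully residually free groups not containing $\bZ^2$, since these have cyclic hierarchies \cite{KM2,Sela}. It also applies to hyperbolic fundamental groups of finite graphs of finitely generated free groups with cyclic edge groups, and to non-orientable closed surfaces of negative Euler characteristic.

The proof combines separability properties of virtually special groups \cite{HW,Wise} with the cascade connection of linear systems \cite{BGK}. We first arrange that the error $uv$ satisfies many orthogonality conditions. We then produce it as the product of two cocycles whose supports lie far apart in a finite cover.

Finally, the dimension has to grow in these statements.

\begin{customthm}{C}[Theorem \ref{thm:lower}]
For $g\ge2$ there is $c_g>0$ such that, for all $n\ge r\ge1$, some tuple in $\GL_n(\bC)^{2g}$ satisfies the surface relation up to rank $8gr$ and has rank distance at least $c_g\sqrt{rn}-2r$ from every exact solution of size $n$.
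\end{customthm}

\subsection*{Organization of the paper}
Section \ref{sec:almost} fixes the terminology. Section \ref{sec:surface} treats surface groups. In Section \ref{sec:hierarchy} we put cyclic hierarchies into a normal form and reduce Theorem B to two propositions, which are proved in Section \ref{sec:derivation}. Section \ref{sec:outlook} lists the remaining questions. Appendix \ref{app} states the results on hyperbolic groups that we use.

\section{Almost Representations}\label{sec:almost}

Let $G=\gen{S\mid\mathcal R}$ be finitely presented. An \emph{almost representation} is a homomorphism $\rho$ from the free group on $S$ to $\GL(V)$, with $V$ finite-dimensional. Its \emph{defect} is $\max_{R\in\mathcal R}\rk(\rho(R)-1)$. The \emph{distance} between two almost representations on $V$ is $\max_{s\in S}\rk(\rho(s)-\rho'(s))$.

\begin{definition}
The group $G$ is \emph{linearly rank stable} over $K$ if there is a constant $C$ such that every almost representation $(\rho,V)$ of defect $r$ admits a space $W$ with $\dim W\le Cr$ and a representation of $G$ on $V\oplus W$ within distance $Cr$ of $\rho\oplus1$.
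\end{definition}

Since
\[
\rk(AB-A'B')\le\rk(A-A')+\rk(B-B'),\qquad \rk(A^{-1}-A'^{-1})=\rk(A-A'),
\]
the values of a word of length $\ell$ in two almost representations differ in rank by at most $\ell$ times their distance. Hence no rate better than linear is possible, and the definition is independent of the finite presentation.

The property also passes to retracts. Suppose that $\iota:G\to\Gamma$ and $\pi:\Gamma\to G$ satisfy $\pi\iota=\mathrm{id}$. Pull an almost representation of $G$ back along words representing $\pi$, correct it on $\Gamma$, and restrict along $\iota$.

We will often use the following consequence of Sylvester's theorem that $PX-XQ=Y$ is uniquely solvable when $P$ and $Q$ have disjoint spectra. Spectra are taken in an algebraic closure.

\begin{lemma}\label{lem:sylvester}
Suppose that the diagonal blocks of a block triangular matrix have pairwise disjoint spectra. Then the matrix is conjugate to its block diagonal part by a block unitriangular matrix of the same shape.
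\end{lemma}

\section{Surface Groups}\label{sec:surface}

Let $\pi_g=\gen{a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]}$. The \emph{corner} of an operator on $V\oplus W$ is its block in $\End V$.

\subsection{Dilation}

\begin{theorem}\label{thm:surface}
Let $K$ be infinite and $g\ge2$. For every almost representation $(\rho,V)$ of $\pi_g$ of defect $r$, there is a representation $\hat\rho$ on $V\oplus K^r$ such that $\hat\rho(s)$ has corner $\rho(s)$ for every generator $s$. In particular $\hat\rho$ is within distance $2r$ of $\rho\oplus1$.
\end{theorem}

\begin{lemma}\label{lem:handle}
Let $A,B\in\GL(V)$ and $S\in\SL(W)$. Every matrix
\[
X=\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}[A,B]&0\\0&S\end{pmatrix}
\begin{pmatrix}1&0\\y&1\end{pmatrix}
\]
is a commutator $[\hat A,\hat B]$ in which $\hat A,\hat B$ have corners $A,B$.
\end{lemma}

\begin{proof}
Over an infinite field, every matrix of determinant one is a commutator in $\GL$ \cite{Thompson}. Write $S=[P,Q]$, and rescale $P$ so that its spectrum is disjoint from that of $A$.

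Then $X=X_+X_-$, where $X_+$ is block upper triangular with diagonal $(A,P)$ and $X_-$ is block lower triangular with diagonal $(BA^{-1}B^{-1},QP^{-1}Q^{-1})$. Lemma \ref{lem:sylvester} gives upper and lower unitriangular matrices $h_+$ and $h_-$ such that $h_\pm^{-1}X_\pm h_\pm$ are block diagonal. Put
\[
\hat A=X_+,\qquad \hat B=h_-(B\oplus Q)h_+^{-1}.
\]
These have the required corners, and $\hat B\hat A^{-1}\hat B^{-1}=X_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Put $C_i=[\rho(a_i),\rho(b_i)]$ and $W=K^r$. Write
\[
(C_2\cdots C_g)^{-1}=C_1+xy,\qquad x:W\to V,\quad y:V\to W.
\]
Apply Lemma \ref{lem:handle} to the first handle, with these $x,y$ and with $S=1$. The resulting commutator has corner $C_1+xy$. Extend handles $2,\dots,g-1$ by the identity on $W$.

The product $Y$ of the first $g-1$ new commutators has determinant one and invertible corner $C_g^{-1}$. By block Gaussian elimination,
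\[
Y^{-1}=\begin{pmatrix}1&x'\\0&1\end{pmatrix}
\begin{pmatrix}C_g&0\\0&S'\end{pmatrix}
\begin{pmatrix}1&0\\y'&1\end{pmatrix},\qquad \det S'=1.
\]
Now apply Lemma \ref{lem:handle} to the last handle.
\end{proof}

\subsection{Corrections in the same dimension}

\begin{theorem}\label{thm:lower}
Let $K=\bC$ and $g\ge2$. There is $c_g>0$ such that, for all $n\ge r\ge1$, some $n$-dimensional almost representation of $\pi_g$ of defect at most $8gr$ has distance at least $c_g\sqrt{rn}-2r$ from every $n$-dimensional representation.
\end{theorem}

\begin{proof}
The variety $\mathcal X_m=\Hom(\pi_g,\GL_m(\bC))$ is irreducible \cite{RBC}. Fix a bar cycle $\sum_i\pm[p_i|q_i]$ representing the fundamental class. Up to normalization, Goldman's form \cite{Goldman} is
\[
\omega_m=\sum_i\pm\tr\bigl(\rho(p_iq_i)^{-1}\,d\rho(p_i)\wedge d\rho(q_i)\bigr).
\]
It is conjugation invariant, it depends only on the classes of tangent vectors in $H^1(\pi_g,\operatorname{ad}\rho)$, and it has rank $(2g-2)m^2+2$ at irreducible points. Its pullback to any smooth variety has at most this rank. Indeed, the bound holds everywhere on a resolution of $\mathcal X_m$, and every subvariety of $\mathcal X_m$ is dominated by a subvariety of the resolution.

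For generic $\rho\in\mathcal X_{n+r}$, the $n\times n$ corners of the generators are invertible and have defect at most $8gr$. Suppose that all these tuples are within distance $\kappa$ of $\mathcal X_n$. Then a generic $\rho$ is within distance $\kappa'=\kappa+2r$ of some $\rho'=\rho''\oplus1$ with $\rho''\in\mathcal X_n$.

Let $e$ range over the elements $p_i,q_i,(p_iq_i)^{-1}$. The differences $\delta_e=\rho(e)-\rho'(e)$ have rank $O(\kappa')$. After conjugating both representations by a matrix $\gamma$, all $\delta_e$ lie in the upper left $s\times s$ block, and all $\rho(q_i)$ map $\bC^s$ into $\bC^{s'}$, with fixed $s,s'=O(\kappa')$. Choose a smooth irreducible family of such triples $(\rho,\rho'',\gamma)$ dominating $\mathcal X_{n+r}$. The pullbacks of $\omega_{n+r}$ and $\omega_n$ to this family can be computed from the conjugated pair.

The tangent vectors fixing all $\delta_e$ and all $\rho(q_i)|_{\bC^s}$ form a subspace of codimension $O(\kappa'^2)$. On this subspace the two pullbacks differ by
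\[
\sum_i\pm\tr\bigl(\delta_{(p_iq_i)^{-1}}\,d\rho(p_i)\wedge d\rho(q_i)\bigr).
\]
This vanishes because $d\rho(q_i)\delta_e=0$. Comparing ranks at a generic point gives
\[
(2g-2)\bigl((n+r)^2-n^2\bigr)=O(\kappa'^2).\qedhere
\]
\end{proof}

\section{Cyclic Hierarchies}\label{sec:hierarchy}

From now on $K$ is algebraically closed of characteristic zero. Constants implicit in $O(\cdot)$ never depend on the given matrices or their size.

\begin{theorem}\label{thm:hierarchy}
Every hyperbolic group with a cyclic hierarchy is linearly rank stable over $K$.
\end{theorem}

\subsection{Normal form}

In a torsion-free hyperbolic group, the centralizer of a nontrivial element is a malnormal maximal cyclic subgroup. Call a family of nontrivial elements \emph{independent} if none is a proper power and no two are conjugate up to inversion.

\begin{definition}
A \emph{normal tower} consists of a finitely generated free group $\Gamma_0$, a subset $Z$ of its basis, and torsion-free hyperbolic groups
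\[
\Gamma_j=\gen{\Gamma_{j-1},t_j\mid w_jt_j=t_jz_j},\qquad j=1,\dots,m.
\]
Here $z_j$ is a nontrivial power of an element of $Z$, and the family consisting of $Z$ and $w_j$ is independent in $\Gamma_{j-1}$.
\end{definition}

\begin{lemma}\label{lem:normal}
A hyperbolic group with a cyclic hierarchy is a retract of the top group of a normal tower.
\end{lemma}

\begin{proof}
The group $(A*_CB)*\bZ$ is an HNN extension of $A*B$ over $C$. After taking a free product with a free group, we may therefore assume that our group is the last term $G$ of a sequence
\[
G_i=\gen{G_{i-1},s_i\mid s_iu_is_i^{-1}=v_i},
\]
where $G_0$ is free and $u_i,v_i\ne1$. Choose an independent family $\{\zeta\}$ in $G$ such that each $u_i$ is conjugate to a power of one of its members. Let $Z$ contain one new letter for each $\zeta$, and put $\Gamma_0=G_0*F(Z)$.

We build the tower together with maps $\iota:G_i\to\Gamma$ and $\pi:\Gamma\to G$, where $\Gamma$ denotes its current top. We require that $\pi\iota$ is the inclusion and that $\pi$ sends each letter of $Z$ to its $\zeta$. The second condition keeps $Z$ independent.

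Suppose $\iota$ is defined on $G_{i-1}$, and let $w$ generate the centralizer of $\iota(u_i)$. If $w$ is not conjugate to an element of $Z^{\pm1}$, adjoin a letter $t$ with $t^{-1}wt=z^d$. Here $z\in Z$ and $d$ are chosen so that $\pi(w)$ is conjugate to $\pi(z)^d$, and $\pi(t)$ is a conjugating element. The new group is hyperbolic by Theorem \ref{thm:external}(1). Do the same for $\iota(v_i)$.

Now $\iota(u_i)=\gamma z^e\gamma^{-1}$ and $\iota(v_i)=\gamma'z^e\gamma'^{-1}$, with the same $z\in Z$ and $e$, because $u_i$ and $v_i$ are conjugate in $G$. The element $\pi(\gamma')^{-1}s_i\pi(\gamma)$ centralizes $\pi(z)^e$, so it equals $\pi(z)^f$ for some $f$. Set $\iota(s_i)=\gamma'z^f\gamma^{-1}$.
\end{proof}

\subsection{Correcting one relation}

Fix one step of a normal tower, and write
\[
\Gamma=\Gamma_k,\qquad G=\Gamma_{k+1},\qquad (w,z,t)=(w_{k+1},z_{k+1},t_{k+1}).
\]
For a representation $(\rho,V)$ of $\Gamma$, call a pair of maps $u:R\to V$, $v:V\to R$ \emph{$L$-orthogonal} if
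\begin{equation}\label{eq:orth}
v\rho(w)^iu=0\qquad (|i|\le L).
\end{equation}

\begin{proposition}\label{prop:prepare}
Fix $L\ge1$. Let $(\rho,V)$ be a representation of $\Gamma$, and let $T\in\GL(V)$ satisfy $\rk(T\rho(z)T^{-1}-\rho(w))\le r$, with $r\ge1$. By adding to $\rho$ a representation of dimension $O(r)$ and changing $T\oplus1$ by rank $O(r)$, one can arrange that
\[
T\rho(z)T^{-1}=(1+uv)\rho(w)
\]
for an $L$-orthogonal pair with $\dim R=O(r)$.
\end{proposition}

\begin{proposition}\label{prop:cross}
There is an integer $L$ with the following property. For every representation $(\rho,V)$ of $\Gamma$ and every $L$-orthogonal pair, there are a representation $(\sigma,W)$ of $G$, a representation $\hat\rho$ of $\Gamma$ on $V\oplus W$, and invertible operators $P,Q$ such that
\begin{align*}
\hat\rho(w)&=P\bigl((1+uv)\rho(w)\oplus\sigma(w)\bigr)P^{-1},\\
\hat\rho(z)&=Q\bigl(\rho(z)\oplus\sigma(z)\bigr)Q^{-1}.
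\end{align*}
The dimension of $W$, the ranks of $P-1$ and $Q-1$, and the distance from $\hat\rho$ to $\rho\oplus1$ are all $O(\dim R)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}]
By Lemma \ref{lem:normal}, it suffices to argue by induction along a normal tower. Take an almost representation of $G$ of defect $r\ge1$. Correct its restriction to $\Gamma$, extending the matrix $T$ of $t$ by the identity. The remaining relation has defect $O(r)$.

Apply Proposition \ref{prop:prepare} with the $L$ of Proposition \ref{prop:cross}, and then apply the latter. The operator
\[
\hat\rho(t)=P\bigl(T\oplus\sigma(t)\bigr)Q^{-1}
\]
satisfies $\hat\rho(w)\hat\rho(t)=\hat\rho(t)\hat\rho(z)$. All added dimensions and all changes in rank are $O(r)$.
\end{proof}

\section{Derivation of the main results}\label{sec:derivation}

\subsection{Orthogonal errors}

We first match finitely many traces.

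\begin{lemma}\label{lem:traces}
Every vector of $K^{2L}$ equals $(\tr\theta(w^i)-\tr\theta(z^i))_{0<|i|\le L}$ for a representation $\theta$ of $\Gamma$ of bounded dimension and trivial determinant.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:characters}, there are a finite-index subgroup containing $w$ and a homomorphism $\phi$ from it to $\bZ$ with $\phi(w)\ne0$. For $\lambda\in K^\times$ put
\[
Y_\lambda=\Ind\lambda^{\phi}\oplus\Ind\lambda^{-\phi}.
\]
This has trivial determinant. For $i\ne0$, the trace of $w^i$ is a Laurent polynomial with nonnegative coefficients in which $\lambda^{i\phi(w)}$ occurs. It is therefore nonconstant.

By conjugacy separability, choose a finite quotient of $\Gamma$ in which each $w^i$ is not conjugate to any other $w^j$ or to any $z^j$, for $0<|i|,|j|\le L$. For a representation $E$ of this quotient, consider $Y_\lambda\otimes E$ plus the inverse of its determinant character. The latter is independent of $\lambda$. The trace vectors of this family form a curve in $K^{2L}$.

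Suppose that a linear form with coefficients $\mu_i$ is constant on each of these curves. The characters of the representations $E$ span all class functions, so $\mu_i\tr Y_\lambda(w^i)$ is constant for each $i$. Hence all $\mu_i$ vanish.

The tangent vectors of the curves therefore span $K^{2L}$. The sum of $2L$ suitably chosen curves contains a nonempty Zariski open set $U$, and $U+U=K^{2L}$.
\end{proof}

\begin{lemma}\label{lem:spectra}
Fix $d$. For every finite set $\Sigma\subset K$, there is a representation of $G$, of dimension bounded independently of $\Sigma$, in which $w$ is diagonalizable with at least $d$ distinct eigenvalues and with no eigenvalue in $\Sigma$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:characters} gives a finite-index normal subgroup $\Delta$ and a power $w^e\in\Delta$ that is nonzero in $H_1(\Delta;\bQ)$. Choose $\phi:\Delta\to\bZ$ nonzero on the finitely many conjugates of this class. In $\Ind_\Delta^G\lambda^\phi$, the element $w^e$ is diagonal and its entries are nonzero powers of $\lambda$. Take the sum of $d$ such representations with generic parameters.
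\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prepare}]
Put $D=\rho(w)$, $D'=T\rho(z)T^{-1}$ and $\ell=L+1$. Add the character $(\det\rho)^{-1}$ and a representation from Lemma \ref{lem:traces}. We may then assume that $\det D=\det D'$ and $\tr D^i=\tr D'^i$ for $|i|<\ell$.

Write $D'=D-x_0y_0$, where $x_0y_0$ factors through $K^m$ with $m=O(r)$. Define
\[
\Phi_0(\xi)=1+y_0(\xi-D)^{-1}x_0,\qquad
\mathcal O=K[\xi]/(\xi^\ell)\times K[\xi^{-1}]/(\xi^{-\ell}).
\]
Since $\det\Phi_0=\det(\xi-D')/\det(\xi-D)$, the expansions of $\Phi_0$ at $0$ and $\infty$ give an element of $\SL_m(\mathcal O)$.

Every element of $\SL_m(\mathcal O)$ is a product of three commutators in $\GL_m(\mathcal O)$. To see this, work in either local factor and conjugate so that the reduction is triangular. The matrix is then a product of a lower unitriangular, a diagonal and an upper unitriangular matrix. A unitriangular matrix is a commutator with a constant diagonal matrix having distinct entries. A diagonal matrix of determinant one is a commutator with a cyclic permutation matrix.

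Pad $x_0,y_0$ by zeros, replacing $K^m$ by $K^{2m}$. We have
\[
[A,B]\oplus1=(A\oplus A^{-1})(B\oplus B^{-1})\bigl((BA)^{-1}\oplus BA\bigr).
\]
By Whitehead's lemma, $\Phi_0^{-1}$ is therefore a product over $\mathcal O$ of boundedly many block unitriangular matrices with two blocks of size $m$.

For any $2\ell-1$ distinct nonzero points $\lambda$, the functions $1$ and $(\xi-\lambda)^{-1}$ form a basis of $\mathcal O$. Expand the off-diagonal block of each factor in such a basis, split off its constant part, and move the constant factors to the left by conjugation. Their product is $1$, because $\Phi_0(\infty)=1$. We obtain
\begin{equation}\label{eq:factor}
\Phi_0\Phi_1\cdots\Phi_q=1\ \text{ over }\mathcal O,\qquad
\Phi_i=1+I_i\sum_{\lambda\in\Sigma_i}\frac{C_{i,\lambda}}{\xi-\lambda}\,J_i .
\end{equation}
Here $q$ is bounded, the constant maps $I_i:K^m\to K^{2m}$ and $J_i:K^{2m}\to K^m$ satisfy $J_iI_i=0$, and the pole sets $\Sigma_i$ can be prescribed.

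By Lemma \ref{lem:spectra}, choose representations $Y_1,\dots,Y_q$ of $G$ whose $w$-spectra are pairwise disjoint and avoid the spectra of $D$ and $D'$. Take $\Sigma_i$ inside the spectrum on $Y_i$. Let $\epsilon_\lambda$ be corresponding members of an eigenbasis, and let $\epsilon_\lambda^*$ be the dual functionals. Let $D_i$ be the action of $w$ on $K^m\otimes Y_i$, and put
\[
x_i=\sum_\lambda J_i\otimes\epsilon_\lambda,\qquad
y_i=\sum_\lambda I_iC_{i,\lambda}\otimes\epsilon_\lambda^* .
\]
Then $\Phi_i=1+y_i(\xi-D_i)^{-1}x_i$ and $x_iy_i=0$.

Now form the cascade connection \cite{BGK}. Let $\tilde D$ be block upper triangular, with diagonal $(D,D_1,\dots,D_q)$ and $(i,j)$ block $x_iy_j$ for $i<j$. Let $\tilde x$ be the column of the $x_i$ and $\tilde y$ the row of the $y_i$. Expanding the inverse gives
\[
1+\tilde y(\xi-\tilde D)^{-1}\tilde x=\Phi_0\cdots\Phi_q .
\]
By \eqref{eq:factor}, $\tilde y\tilde D^i\tilde x=0$ for $-\ell\le i\le\ell-2$. Moreover $\tilde D-\tilde x\tilde y$ is block lower triangular with diagonal $(D',D_1,\dots,D_q)$. Lemma \ref{lem:sylvester} gives
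\[
\tilde D=h(D\oplus D_1\oplus\cdots\oplus D_q)h^{-1},\qquad
\tilde D-\tilde x\tilde y=h'(D'\oplus D_1\oplus\cdots\oplus D_q)h'^{-1},
\]
where $h-1$ and $h'-1$ have rank $O(r)$.

Add the representations $K^m\otimes Y_i$, extend $T$ by the action of $t$ on them, and replace $T$ by $h^{-1}h'T$. The required pair is $u=-h^{-1}\tilde x$ and $v=\tilde y\tilde D^{-1}h$.
\end{proof}

\subsection{Cocycles with a prescribed value}

Call a nontrivial element of $\Gamma$ \emph{parabolic} if it is conjugate to a power of $w$ or of an element of $Z$. All the $w_j$ with $j\le k+1$ are parabolic.

Call $H\le\Gamma$ \emph{tame} if it is quasiconvex, is freely generated by parabolic elements $c_i$, and every parabolic element of $H$ is conjugate in $H$ to a power of some $c_i$. The trivial subgroup is tame. By Theorem \ref{thm:external}(3), if $H$ is tame and $h$ is parabolic with $\gen h\cap H=1$, then $\gen{H,h^M}=H*\gen{h^M}$ is tame for all large $M$.

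We can thus make an infinite orbit of a parabolic element on $\Gamma/H$ finite by enlarging $H$. We call this \emph{closing} the orbit. The new generator can be chosen in any given finite-index normal subgroup. By Theorem \ref{thm:external}(2), we can therefore preserve any finite list of conditions
\begin{equation}\label{eq:separate}
\gamma\notin\gamma'H,\qquad \gamma\notin\gamma'\gen hH
\end{equation}
through any sequence of closings.

For tame $H$, let $R_H$ be the ring obtained from $\bZ H$ by universally inverting all $1-c_i^e$ with $e\ge1$. If $H\le\Gamma_j$, put
\[
\Lambda_j(H)=\bZ\Gamma_j\otimes_{\bZ H}R_H,\qquad \mathbf 1=1\otimes1 .
\]
Elements of this module have finite supports in $\Gamma_j/H$.

Suppose that a parabolic element $h$ has a finite orbit of length $e$. Then $1-h$ is invertible on the part of $\Lambda_j(H)$ supported on this orbit, because $1-h^e$ is invertible there by tameness. Consequently, any given element becomes divisible by $1-h$ once we close the $h$-orbits meeting its support.

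A cocycle satisfies $f(\gamma\gamma')=f(\gamma)+\gamma f(\gamma')$. Extending it from $\Gamma_{j-1}$ to $\Gamma_j$ amounts to solving
\begin{equation}\label{eq:extend}
(1-w_j)f(t_j)=f(w_j)-t_jf(z_j).
\end{equation}

\begin{lemma}\label{lem:cocycle}
For $1\le l\le k+1$, there are a tame subgroup $H\le\Gamma_{l-1}$ and a cocycle $f:\Gamma_{l-1}\to\Lambda_{l-1}(H)$ such that:
\begin{enumerate}
\item each basis element of $H$ is conjugate in $\Gamma_{l-1}$ to a power of an element of $Z$;
\item $f(w_l)-\mathbf 1$ is supported outside $\gen{w_l}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $l$. Adding a coboundary changes $f(w_l)$ by an arbitrary multiple of $1-w_l$. It follows that the assertion is invariant under inverting $w_l$, and under conjugating $w_l$ and $H$ in $\Gamma_{l-1}$. We may thus assume that $w_l\in\Gamma_j$, with $j$ minimal among its conjugates.

It suffices to construct $H$ and $f$ on $\Gamma_j$. We can then solve the successive equations \eqref{eq:extend} by closing orbits. This preserves (1), and it preserves (2) by \eqref{eq:separate}.

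Suppose $j=0$. Take $w_l$ cyclically reduced and beginning with a free generator $s$. Put $H=1$ and $f(s)=\mathbf 1$, and let $f$ vanish on the other free generators. Then $f(w_l)-\mathbf 1$ is a signed sum of nonempty proper prefixes of $w_l$, and (2) follows.

Suppose $j\ge1$. We may take $w_l$ cyclically reduced in the HNN extension $\Gamma_j$ and beginning with $t_j$. Start with the pair $(H,f)$ for $w_j$. Close the $w_j$-orbits meeting the support of $f(w_j)-\mathbf 1$, keeping them outside $\gen{w_j}H$ by \eqref{eq:separate}. Also close the $z_j$-orbits meeting the support of $f(z_j)$. The enlarged $H$ still lies in $\Gamma_{j-1}$, and
\[
f(w_j)-t_jf(z_j)=\mathbf 1+(1-w_j)y'
\]
for some $y'\in\Lambda_j(H)$.

We have $H\cap\gen{w_j}=1$. Otherwise tameness would make a power of $w_j$ conjugate in $H$ to a power of a basis element. Independence excludes the basis elements coming from $Z$. For a basis element $\gamma^{-1}w_j^e\gamma$, malnormality would give $\gamma\in\gen{w_j}H$, which we have prevented.

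For large $M$, put
\[
H^+=H*\gen{w_j^M},\qquad
y=\sum_{i=0}^{M-1}w_j^i\otimes(1-w_j^M)^{-1},\qquad f(t_j)=y+y'.
\]
This solves \eqref{eq:extend}. Expanding the cocycle gives
\begin{equation}\label{eq:expand}
f(w_l)=y+\sum_s\pm\gamma_sy+y''.
\end{equation}
Here the $\gamma_s$ correspond to the other occurrences of $t_j^{\pm1}$ in $w_l$. The support of $y''$ lies in $BH^+$ for a finite set $B\subset\Gamma_j$ independent of $M$. The cosets $\gamma_s\gen{w_j}$ are the other edges in one period of the axis of $w_l$ in the Bass--Serre tree. Hence $\gamma_s\notin\gen{w_l}\gen{w_j}$.

For each $\gamma\in\Gamma_j$, the set $\gen{w_l}\gamma$ contains at most one element of $\Gamma_{j-1}$. Denote it by $\bar\gamma$ when it exists. Thus $\bar\gamma_s\notin\gen{w_j}$. We claim that all large $i$ satisfy
\begin{equation}\label{eq:far}
w_j^i\notin\bar bH\quad(b\in B),\qquad
w_j^i\notin\bar\gamma_s\gen{w_j}H .
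\end{equation}
The first assertion follows from $H\cap\gen{w_j}=1$. For the second, the paths labelled $w_j^{-i}\bar\gamma_sw_j^{i'}$ are uniform quasigeodesics, since $\bar\gamma_s$ does not centralize $w_j$. If such a path ends in $H$, quasiconvexity places $w_j^{-i}$ within a fixed distance of $H$. This happens for only finitely many $i$.

Fix $i\ge0$ satisfying \eqref{eq:far}, and choose $M>i$ so that \eqref{eq:far} persists for $H^+$. Since $H^+\le\Gamma_{j-1}$, the part of \eqref{eq:expand} on the $w_l$-orbit of $w_j^iH^+$ is exactly $w_j^i\otimes(1-w_j^M)^{-1}$.

Multiply $f$ on the right by $1-w_j^M$ and take $w_j^iH^+$ as the base coset. This replaces $H^+$ by a conjugate and proves (2). Condition (1) holds because $w_j$ is conjugate to $z_j$ in $\Gamma_j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}

Write $D=\rho(w)$ and $D'=(1+uv)D$. We construct the representation on an infinite cover, transfer it to a finite cover, and then compute the action of $w$.

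\subsubsection*{A periodic cover}

Take $(H,f)$ from Lemma \ref{lem:cocycle} with $l=k+1$. Adjoin $c_0=w^M$. Then successively adjoin a power of every parabolic element that does not yet have one in the subgroup. Throughout, preserve condition (2) by \eqref{eq:separate}.

The union is a free group $H_\infty$ with basis $c_0,c_1,\dots$, in which every parabolic element is conjugate to a power of a basis element. Let $H_*$ be the kernel of the exponent sum of $c_0$. It contains $H$ and has basis
\[
c_{i,p}=c_0^pc_ic_0^{-p},\qquad i\ge1,\quad p\in\bZ.
\]

Put $\Omega=\Gamma/H_*$. Right multiplication by $c_0$ defines a free action of $\bZ$ commuting with $\Gamma$; denote its generator by $\tau$. The points $\omega_p=w^pH_*$ form an infinite orbit, which we call the \emph{axis}, and $\tau\omega_p=\omega_{p+M}$. All other orbits of $w$, and all orbits of elements of $Z$, are finite. Each of them has a return element conjugate in $H_*$ to a nonzero power of some $c_{i,p}$.

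Make $\Omega$ a graph by joining points related by a generator of $\Gamma$, and also any two points in one of these finite orbits. This graph is locally finite and $\tau$-invariant. Choose coset representatives with $\gamma_{\tau\omega}=\gamma_\omega c_0$ and $\gamma_{\omega_p}=w^p$. For a character $\chi$ of $H_*$, the module $\Ind_{H_*}^\Gamma\chi$ has a basis $e_\omega$ with
\begin{equation}\label{eq:monomial}
s\,e_\omega=\chi(\gamma_{s\omega}^{-1}s\gamma_\omega)\,e_{s\omega}.
\end{equation}
Writing $e_p=e_{\omega_p}$, we have $we_p=e_{p+1}$.

\subsubsection*{A triangular representation}

Choose characters $\chi_a,\chi_b$ whose values on the $c_{i,p}$ are jointly multiplicatively independent modulo the subgroup generated by the roots of unity and the eigenvalues of $D'$ and $\rho(\zeta)$, $\zeta\in Z$. This is possible because $K^\times$ has infinite rank. Put
\[
W_a=R\otimes\Ind\chi_a,\qquad W_b=R\otimes\Ind\chi_b,
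\]
and let $\rho_0$ be the direct sum action on $W_a\oplus V\oplus W_b$.

Let $\fa,\fb,\fc$ be the spaces of finitely supported maps
\[
W_a\to V,\qquad V\to W_b,\qquad W_a\to W_b,
\]
respectively. Their only nonzero product is $\fb\fa\subset\fc$. The group $\Gamma$ acts on them by conjugation. If $h$ is conjugate to a nontrivial power of an element of $Z$, it acts locally finitely and without eigenvalue $1$. Thus $1-h$ is invertible on every $h$-invariant subspace.

Let $p\in M\bZ$. The elements of $\fa$ or $\fb$ supported at $\omega_p$ form an $H$-invariant subspace, hence an $R_H$-module. The same is true of the elements of $\fc$ whose target coordinate is $\omega_p$. Substituting such an element for $\mathbf 1$ in $f$ gives a cocycle. Its value at $w$ is the given element, plus terms whose corresponding coordinate is off the axis.

Define
\[
\alpha_p=D^pu\otimes e_p^*\in\fa,\qquad \beta_p=vD^{-p}\otimes e_p\in\fb .
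\]
Conjugation by $w$ raises the index by one. For a positive multiple $N$ of $M$, to be fixed below, put
\[
a=\alpha_N-\alpha_{-N},\qquad b=\beta_0-\beta_{2N}.
\]
We obtain cocycles $f_a,f_b$ whose values at $w$ have axis parts $a,b$.

For generators $s$, set
\[
\rho_1(s)=\bigl(1+f_a(s)+f_b(s)+\eta_s\bigr)\rho_0(s),\qquad \eta_s\in\fc,
\]
starting with $\eta_s=0$ for the basis of $\Gamma_0$. The $j$th relation holds modulo $\fc$. Its $\fc$-component prescribes $(1-w_j)\eta_{t_j}$ in terms of known quantities. Solving these equations in order makes $\rho_1$ a representation of $\Gamma$.

We may add a $\fc$-valued cocycle to the $\eta_s$. In the $\fc$-component of $\rho_1(w)\rho_0(w)^{-1}$, consider the terms whose target is on the axis. Use coboundaries to move their targets to the nearer of $\omega_0$ and $\omega_{2N}$, and then cancel them using $f$. We now have
\begin{equation}\label{eq:valuew}
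\rho_1(w)=(1+a+b+\epsilon)\rho_0(w),
\end{equation}
where every term of $\epsilon$ has a source in $W_a$ off the axis or a target in $W_b$ off the axis.

Finally, solve for a conjugating element first modulo $\fc$ and then in $\fc$, using $(1-z)^{-1}$. This gives
\begin{equation}\label{eq:valuez}
\rho_1(z)=Q\rho_0(z)Q^{-1},\qquad Q\in1+\fa+\fb+\fc .
\end{equation}

\subsubsection*{Passing to a finite cover}

The construction uses a bounded number of sums, products, actions of generators, and operators $(1-h)^{-1}$, where $h$ ranges over a fixed finite set of conjugates of powers of elements of $Z$. Each operation moves each support coordinate a bounded distance in $\Omega$.

Consequently there is a radius, independent of $N,\rho,u,v$ and the characters, with the following property. Let $A$ be the union of the balls of this radius about $\omega_{-N},\omega_N$, and let $B$ be the union of those about $\omega_0,\omega_{2N}$. Then the verification of the relations of $\Gamma$ and of \eqref{eq:valuew}--\eqref{eq:valuez} uses only coordinates of $W_a$ in $A$ and coordinates of $W_b$ in $B$. Increase the radius by one, so that the finite $w$-orbits meeting these supports are included.

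Now fix $N$ so large that $A$ and $B$ are disjoint, and that the elements $\gamma_{s\omega}^{-1}s\gamma_\omega$ in \eqref{eq:monomial} involve disjoint sets of basis elements $c_{i,p}$ for $\omega\in A$ and for $\omega\in B$. Both conditions hold for large $N$ by $\tau$-equivariance. Put $L=3N$.

For large $I$ and large odd $q$, let $H_1$ be generated by $c_0^q$ and the $c_{i,p}$ with $i\le I$ and $|p|<q/2$. These elements form a free basis. The group $H_1$ is quasiconvex, since it has index $q$ in $\gen{c_0,\dots,c_I}$. Take $I,q$ large enough that $Mq>3N$, that $H_1$ contains all the basis elements just used, and that the cosets $\gamma_\omega H_1$, $\omega\in A\cup B$, are distinct.

By Theorem \ref{thm:external}(2) and Lemma \ref{lem:characters}, there is a finite-index subgroup $H_2\le G$ containing $H_1$ with two properties. These cosets and the finitely many cosets $w^pH_1$ map injectively to $G/H_2$, and every character of $H_1$ extends to $H_2$. All these subgroups are independent of $\rho,u,v$.

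Define a character $\chi$ of $H_1$ by $\chi_a$ on the basis elements used for $A$, by $\chi_b$ on those used for $B$, and by $1$ on the others. Extend it to $H_2$, and put
\[
(\sigma,W)=R\otimes\Ind_{H_2}^G\chi .
\]
Identify the $A$-part of $W_a$ and the $B$-part of $W_b$ with the corresponding subspaces of $W$. This respects \eqref{eq:monomial}. It also respects products of the operators above, because $A\cap B=\emptyset$. The formulas for $\rho_1$ therefore define a representation $\hat\rho$ of $\Gamma$ on $V\oplus W$. It satisfies \eqref{eq:valuew} and \eqref{eq:valuez}, with $\rho_0=\rho\oplus\sigma$.

\subsubsection*{The action of $w$}

Let $W_0$ be the part of $W$ on the $w$-orbit of the base coset. Let $W_A$ and $W_B$ be the parts on the other $w$-orbits meeting the source and the target supports of $\epsilon$, respectively. Outside $W_A\oplus V\oplus W_0\oplus W_B$, the action of $w$ is unchanged. On this subspace it is block triangular, with diagonal blocks
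\[
\sigma(w)|_{W_A},\qquad (1+a+b)S,\qquad \sigma(w)|_{W_B},
\qquad\text{where } S=D\oplus\sigma(w)|_{W_0}.
\]

For indices between $-N$ and $2N$, condition \eqref{eq:orth} gives $\beta_{p'}\alpha_p=0$. We also have $\alpha_p\beta_{p'}=0$ for $p\ne p'$, and $\alpha_0\beta_0=uv$. Put
\[
\tilde a=\sum_{p=-N}^{N-1}\alpha_p,\qquad \tilde b=\sum_{p=0}^{2N-1}\beta_p .
\]
Then $S\tilde aS^{-1}=\tilde a+a$, $S\tilde bS^{-1}=\tilde b-b$ and $\tilde ab=uv$. Therefore
\begin{align*}
(1+\tilde a)(1+a+b)S(1-\tilde a)&=(1+b+uv)S,\\
(1-\tilde b)(1+b+uv)S(1+\tilde b)&=(1+uv)S .
\end{align*}
The middle block is thus conjugate to $D'\oplus\sigma(w)|_{W_0}$.

The eigenvalues on $W_0$ are roots of unity, since $\chi(c_0^q)=1$. By the choice of $\chi_a$ and $\chi_b$, the three diagonal blocks have disjoint spectra. Lemma \ref{lem:sylvester} now supplies the required operator $P$.

Finally, $\dim W=[G:H_2]\dim R$. Each $\hat\rho(s)$ has corner $\rho(s)$, and $P,Q$ are products of boundedly many operators with corner $1$. Two operators with the same corner differ by rank at most $2\dim W$. This proves the bounds. \qed

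\section{Summary and outlook}\label{sec:outlook}

We have shown that an error of rank $r$ in the relations of a hyperbolic group with a cyclic hierarchy can be removed at cost $O(r)$, provided the dimension may grow by $O(r)$. For orientable surfaces, exactly $r$ new dimensions suffice and the original matrices survive as corners.

We have not decided whether $\pi_g$ is stable when the dimension is held fixed. Theorem \ref{thm:lower} shows that, for normalized defect $\delta$, the rate in that problem cannot be better than order $\sqrt\delta$.

Our method uses a large supply of eigenvalues, so it does not treat finite fields. It also requires hyperbolicity and cyclic splittings. Hyperbolic triangle groups, which do not split, are a natural next case.

\appendix
\section{Results on hyperbolic groups}\label{app}

\begin{theorem}\label{thm:external}
Let $\Gamma$ be a torsion-free hyperbolic group.
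\begin{enumerate}
\item Suppose that $\gen w$ is a maximal cyclic subgroup, that $z\ne1$, and that every conjugate of $\gen z$ meets $\gen w$ trivially. Then $\gen{\Gamma,t\mid wt=tz}$ is hyperbolic and contains $\Gamma$ as a quasiconvex subgroup \cite{BF,KM1}.

\item Suppose that $\Gamma$ has a cyclic hierarchy. Then it is virtually compact special \cite{Wise}. Consequently:
\begin{enumerate}
\item it has a finite-index normal subgroup in which every quasiconvex subgroup is a retract of a finite-index subgroup \cite{HW};
\item quasiconvex subgroups of $\Gamma$, and finite products of them, are closed in the profinite topology \cite{HW,Minasyan};
\item $\Gamma$ is conjugacy separable \cite{MZ}.
\end{enumerate}

\item Fix a finite independent family in $\Gamma$, and call the conjugates of nontrivial powers of its members parabolic. Let $H$ be quasiconvex, and let $h$ be parabolic with $H\cap\gen h=1$. For all large $M$, the subgroup $\gen{H,h^M}$ is quasiconvex and equals $H*\gen{h^M}$. Each of its parabolic elements is conjugate within it into $H$ or into $\gen{h^M}$ \cite[Theorem 1.1]{MP}.
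\end{enumerate}
\end{theorem}

In (3), the cited combination theorem is applied to $\Gamma$ as a group hyperbolic relative to the given malnormal family of cyclic subgroups \cite{Bowditch}. For this structure, relative quasiconvexity is the same as quasiconvexity.

\begin{lemma}\label{lem:characters}
Let $H$ be a quasiconvex subgroup of a hyperbolic group $\Gamma$ with a cyclic hierarchy. There is a finite-index subgroup $H'\supset H$ such that $H_1(H;\bQ)\to H_1(H';\bQ)$ is injective. If $H$ is free, every character $H\to K^\times$ extends to $H'$.
\end{lemma}

\begin{proof}
Let $H_0$ be the intersection of $H$ with the normal subgroup in Theorem \ref{thm:external}(2)(a). Some finite-index subgroup of $\Gamma$ retracts onto $H_0$. Let $\Delta$ be its normal core, and put $H'=H\Delta$.

Given $\phi:H\to\bQ$, the retraction extends $\phi|_{H_0}$ to $H_0\Delta$, which is a finite-index normal subgroup of $H'$. Averaging under conjugation by $H$ makes this extension $H'$-invariant without changing it on $H_0$. By transfer, it extends to a homomorphism $H'\to\bQ$. This homomorphism agrees with $\phi$ on $H_0$, and hence on $H$. This proves the first assertion.

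If $H$ is free, its abelianization is torsion-free and therefore embeds in that of $H'$. Characters extend because $K^\times$ is divisible.
\end{proof}

\end{document}
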